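\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill$\square$\goodbreak\medskip}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\W{W^{m,p}_N(\Omega)}
\def\Nm{(-\Delta)_N^{m/2}}
\def\Ns{(-\Delta)_N^{s/2}}

\begin{document}

\title{Optimal remainders in the $L^p$ Sobolev and Hardy inequalities\\ for the fractional Navier Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent{\bf Abstract.}
For any real order $m>0$ and any $p\in(1,\frac nm)$, the $L^p$ Sobolev and Hardy constants of the Navier fractional Laplacian on an open set equal those of $\R^n$. On sets of finite measure we find the exact order of the Sobolev deficit. It controls an optimal weak Lebesgue norm if $p>2-\frac mn$, and it obeys four other sharp laws in the remaining range. On bounded sets we add to the Hardy inequality a series of logarithmic terms with best constants.\par}

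\section{Introduction}

Let $n\ge1$, $m>0$ and $1<p<\frac nm$. We write $q=\frac{np}{n-mp}$, and primes denote conjugate exponents. For $0<\mu<n$ let $I_\mu f=\gamma_\mu|x|^{\mu-n}\star f$ be the Riesz potential, normalized so that $I_\mu=(-\Delta)^{-\mu/2}$. The Sobolev and Hardy constants of $\R^n$ are
$$
{\cal S}_{m,p}=\inf_{0\ne f\in L^p(\R^n)}\frac{\|f\|_p^p}{\|I_mf\|_q^p},\qquad
{\cal H}_{m,p}=\inf_{0\ne f\in L^p(\R^n)}\frac{\|f\|_p^p}{\||x|^{-m}I_mf\|_p^p}.
$$
The first one is attained \cite{Li}. The second one equals $\kappa(n/p)^{-p}$, see \cite{He}, where $\kappa$ is given by the classical identity
\begin{equation}\label{kappa}
I_m(|x|^{-\alpha})=\kappa(\alpha)|x|^{m-\alpha},\qquad
\kappa(\alpha)=\frac{\Gamma(\frac{\alpha-m}2)\Gamma(\frac{n-\alpha}2)}{2^m\,\Gamma(\frac\alpha2)\Gamma(\frac{n-\alpha+m}2)},\qquad m<\alpha<n.
\end{equation}

Let $\Omega\subset\R^n$ be a nonempty open set with Dirichlet Laplacian $\Delta_\Omega$ and heat kernel $P^\Omega_t$. Functions on $\Omega$ are extended by zero. The spectral power $G_\mu=(-\Delta_\Omega)^{-\mu/2}$ has the kernel
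$$
G_\mu(x,y)=\frac1{\Gamma(\mu/2)}\int_0^\infty t^{\frac\mu2-1}P_t^\Omega(x,y)\,dt,
$$
and $G_0$ is the identity. The operator $G_m$ is injective on $L^p(\Omega)$, see Section 2. We define the Navier space and the Navier Laplacians by
$$
\W=\{u=G_mf\,:\,f\in L^p(\Omega)\},\qquad \Ns u=G_{m-s}f\quad(0\le s\le m).
$$
For bounded smooth $\Omega$ this is the usual Navier space if $m$ is even, and it is the space $\widetilde H^m_N(\Omega)$ of \cite{MN} if $p=2$. Put
$$
{\cal S}^N_{m,p}=\inf_{0\ne u\in\W}\frac{\|\Nm u\|_p^p}{\|u\|_q^p},\qquad
{\cal H}^N_{m,p}=\inf_{0\ne u\in\W}\frac{\|\Nm u\|_p^p}{\||x|^{-m}u\|_p^p}.
$$
Musina and Nazarov \cite{MN} showed that these constants are the Euclidean ones when $p=2$ and $\Omega$ is bounded and smooth. A comparison of heat kernels is enough to remove these restrictions.

\begin{Theorem}\label{T1}
For any nonempty open set $\Omega$ one has ${\cal S}^N_{m,p}={\cal S}_{m,p}$. If $0\in\Omega$, then also ${\cal H}^N_{m,p}={\cal H}_{m,p}$.
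\end{Theorem}

Our main results give the size of the deficit
$$
{\cal D}[u]=\|\Nm u\|_p^p-{\cal S}_{m,p}\|u\|_q^p .
$$
The answer depends on the position of $p$ relative to
$$
p_0=2-\frac mn,\qquad p_1=\frac{n(2n-m)}{n^2+mn-m^2},\qquad 1<p_1<p_0<\min\Big\{2,\frac nm\Big\}.
$$
We denote by $\|\cdot\|_{r,\infty}$ the quasinorm of the weak Lebesgue space $L^{r,\infty}$.

\begin{Theorem}\label{T2}
Let $|\Omega|<\infty$, $0\le s\le m$ and $r_s=\frac{n(p-1)}{n-mp+s(p-1)}$.

$i)$ If $p>p_0$, there is $c=c(n,m,p,s)>0$ such that
\begin{equation}\label{weak}
{\cal D}[u]\ge c\,|\Omega|^{-\frac{n-mp}{n(p-1)}}\,\|\Ns u\|_{r_s,\infty}^p\qquad\text{for all } u\in\W.
\end{equation}
This norm is optimal: if $X$ is a rearrangement invariant Banach function space on $\Omega$ (with the Fatou property) and ${\cal D}[u]\ge c'\|\Ns u\|_X^p$ on $\W$ for some $c'>0$, then $L^{r_s,\infty}(\Omega)\subset X$.

$ii)$ If $p\le p_0$, there is no $c'>0$ such that ${\cal D}[u]\ge c'\|\Ns u\|_1^p$ on $\W$.
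\end{Theorem}

A remainder of a different form exists for $p\le p_0$. For $0<t\le1$ put $\ell(t)=\log\frac et$ and
$$
\delta_\Omega(t)=\inf\big\{{\cal D}[u]\,:\,\|\Nm u\|_p=1,\ \ \|\Nm u\|_1=t\,|\Omega|^{1/p'}\big\}.
$$

\begin{Theorem}\label{T3}
Let $|\Omega|<\infty$. There are positive constants $c=c(n,m,p)$ and $C=C(n,m,p,\Omega)$ such that $c\,\Psi(t)\le\delta_\Omega(t)\le C\,\Psi(t)$ for all $t\in(0,1]$, where
$$
\Psi(t)=\begin{cases}
t^p&\text{if } p>p_0,\\
t^p\,\ell(t)^{1-p}&\text{if } p=p_0,\\
t^{(n-m)p'/n}&\text{if } p_1<p<p_0,\\
t^q\,\ell(t)&\text{if } p=p_1,\\
t^q&\text{if } p<p_1.
\end{cases}
$$
\end{Theorem}

Since $L^{r,\infty}(\Omega)\subset L^p(\Omega)$ exactly when $r>p$, Theorem \ref{T2} determines the critical dimensions for the Brezis--Nirenberg problem, in the sense of ground states.

\begin{Corollary}\label{C}
Let $|\Omega|<\infty$ and $0\le s<m$. The inequality ${\cal D}[u]\ge\lambda\|\Ns u\|_p^p$ holds on $\W$ for some $\lambda>0$ if and only if
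$$
p>2-\frac mn\qquad\text{and}\qquad n<mp^2-sp(p-1).
$$
\end{Corollary}

For the Hardy inequality we need the functions $l_1(t)=t$, $l_{j+1}=\log l_j$, $\pi_j=l_1\cdots l_j$ and the numbers
$$
\sigma^2=(\log\kappa)''(n/p)>0,\qquad b=\frac{p-1}{2p}\,\sigma^2 .
$$

\begin{Theorem}\label{T4}
Let $\Omega$ be bounded, $0\in\Omega$ and $k\in\mathbb N$. There is $t_0=t_0(n,m,p,k)$ such that for any $D\ge e^{t_0}\sup_\Omega|x|$ and any $u\in\W$
\begin{equation}\label{hardy}
\|\Nm u\|_p^p\ge{\cal H}_{m,p}\int_\Omega\frac{|u|^p}{|x|^{mp}}\Big(1+\sum_{j=1}^k\frac b{\pi_j(\log\frac D{|x|})^2}\Big)dx .
\end{equation}
The inequality fails if $b$ is replaced by a larger number in the $k$-th term.
\end{Theorem}

For integer $m$ the equality of the constants is due to Gazzola, Grunau and Sweers \cite{GGS}; see \cite{MN} for its earlier history. When $m$ is odd and $p\ne2$, they use the norm $\|\nabla\Delta^{(m-1)/2}u\|_p$, which differs from ours and is not treated here.

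Weak norm remainders go back to Brezis and Lieb \cite{BL} for $m=1$, $p=2$. Still for $p=2$, they were obtained for integer orders by Gazzola and Grunau \cite{GG} (for Navier conditions see \cite{Ge} and \cite[Chapter 7]{book}), and for the Dirichlet Laplacian of any real order by Chen, Frank and Weth \cite{CFW}. Together with the comparison of quadratic forms in \cite{FL}, the last result gives \eqref{weak} for $p=2$, $m<1$, $s=0$. Remainders for $\|\nabla u\|_p$ were studied in \cite{EPT}. To our knowledge Theorem \ref{T2} is new for $p\ne2$, even if $m=2$, and for $p=2$ and non integer $m>1$. We know no earlier version of Theorem \ref{T3} for $p\le p_0$.

For $p=2$ the condition in Corollary \ref{C} reads $s<2m-\frac n2$. It is proved in \cite{FL3} that the equation $(-\Delta)^m_Nu=\lambda(-\Delta)^s_Nu+|u|^{q-2}u$ has ground states for all small $\lambda>0$ if $s\ge2m-\frac n2$. For $s<2m-\frac n2$, small values of $\lambda$ are left undecided there. Corollary \ref{C} shows that the corresponding infimum then equals ${\cal S}_{m,2}$ and is not attained, so the threshold of \cite{FL3} is sharp. For $m=2$, $s=0$ the corollary gives the exact critical range $p>\max\{2-\frac2n,\sqrt{n/2}\}$ for the perturbed Lane--Emden systems considered in \cite{MdS}.

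Series as in \eqref{hardy} are known for integer orders under Dirichlet conditions \cite{FT,BFT,TZ,Ba}. Logarithmic improvements for $p=2$, $m<1$ are in \cite{Tz}. Theorem \ref{T4} covers all orders and exponents with one formula for the constant.

The main tool for Theorems \ref{T2} and \ref{T3} is Lemma \ref{L1}, a Hardy--Littlewood--Sobolev inequality for $G_m$ with a bilinear remainder. We combine it with the gap in Young's inequality, an idea borrowed from the duality arguments in \cite{DJ,Ca}. Neither uniqueness nor nondegeneracy of extremals is needed.

\section{Preliminaries}

We write $B_R$ for the ball of radius $R$ about the origin, $B=B_1$, and $f^*$ for the symmetric decreasing rearrangement of $|f|$. Unless stated otherwise, the positive constants $c,C$ depend only on $n,m,p$ and on $\mu,s,k$ where these occur. The symbol $\asymp$ stands for a two-sided bound. The number $K={\cal S}_{m,p}^{-1/p}$ is the norm of $I_m:L^p\to L^q$ and, by duality, of $I_m:L^{q'}\to L^{p'}$. Note that
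$$
\frac1{p'}+\frac1q=\frac{n-m}n,\qquad (p'-1)(q-1)>1 .
$$

\paragraph{1.} Let $P_t$ be the Gauss kernel, $x,y\in\Omega$, and $d(x)={\rm dist}(x,\R^n\setminus\Omega)$. Domain monotonicity and the maximum principle in the ball of radius $d(x)$ about $x$ give
$$
0\le P_t(x-y)-P_t^\Omega(x,y)\le\sup_{\tau>0,\ |z|\ge d(x)}P_\tau(z)=Cd(x)^{-n}.
$$
This difference is also at most $Ct^{-n/2}$. Integration in $t$ yields
\begin{equation}\label{kernel}
G_\mu(x,y)\ge0,\qquad 0\le\gamma_\mu|x-y|^{\mu-n}-G_\mu(x,y)\le Cd(x)^{\mu-n}.
\end{equation}
The kernels are symmetric, and the semigroup law gives $G_m=G_{m/2}G_{m/2}$.

To see that $G_m$ is injective, take $\varphi\in C_0^\infty(\Omega)$, write $\frac m2=j+\alpha$ with $j\in\mathbb N_0$, $0\le\alpha<1$, and put $\varphi_j=(-\Delta)^j\varphi$. The function $\psi=(-\Delta_\Omega)^{m/2}\varphi$ equals $\varphi_j$ if $\alpha=0$, and $c_\alpha\int_0^\infty t^{-1-\alpha}(\varphi_j-e^{t\Delta_\Omega}\varphi_j)\,dt$ otherwise. Hence $\psi\in L^1\cap L^\infty$, and $G_m\psi=\varphi$ by the spectral theorem. Thus $\int f\varphi=\int\psi\,G_mf$ for $f\in L^p(\Omega)$, and $G_mf$ determines $f$.

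\paragraph{2.} Let $h\ge0$ be radially nonincreasing and $M_h(R)=\int_{B_R}h$. Then $h(x)\le C|x|^{-n}M_h(|x|)$, the function $I_\mu h$ is radially nonincreasing, and
\begin{equation}\label{radial}
c\,\frac{M_h(|x|)}{|x|^{n-\mu}}\le I_\mu h(x)\le C\,\frac{M_h(|x|)}{|x|^{n-\mu}}+C\int_{|y|>|x|}\frac{h(y)\,dy}{|y|^{n-\mu}} .
\end{equation}
The upper bound follows by splitting the integral at $|y|=|x|/2$ and $|y|=2|x|$. In particular $I_\mu h(x)\le C\|h\|_1|x|^{\mu-n}$.

\paragraph{3.} The loss caused by the boundary is measured by the following lemma.

\begin{Lemma}\label{L1}
Let $|\Omega|=|B|$, $f\in L^p(\Omega)$ and $g\in L^{q'}(\Omega)$. Then
$$
\Big|\int_\Omega g\,G_mf\,dx\Big|\le\int_{\R^n}g^*I_mf^*\,dx-c\,\|f\|_1\|g\|_1 .
$$
\end{Lemma}

\proof
The Brascamp--Lieb--Luttinger inequality \cite{BLL} says that an integral of a product of nonnegative functions of linear combinations of the variables does not decrease when each function is rearranged. We apply it to $|f(x)|\,|x-z|^{\frac m2-n}\chi_\Omega(z)\,|z-y|^{\frac m2-n}|g(y)|$. Together with $G_m=G_{m/2}G_{m/2}$ and \eqref{kernel}, it gives
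$$
\Big|\int_\Omega g\,G_mf\Big|\le\int_\Omega I_{m/2}|f|\;I_{m/2}|g|\le\int_BI_{m/2}f^*\;I_{m/2}g^*
=\int_{\R^n}g^*I_mf^*-\int_{|z|>1}I_{m/2}f^*\;I_{m/2}g^* .
$$
By \eqref{radial} the last integrand is at least $c\|f\|_1\|g\|_1|z|^{m-2n}$.
\QED

\paragraph{4.} By \cite[Theorem 2.3]{Li} there are positive, radially nonincreasing functions $F,\Phi$ with
\begin{equation}\label{EL}
\|F\|_p=\|\Phi\|_{q'}=1,\qquad F=(K^{-1}I_m\Phi)^{p'-1},\qquad\Phi=(K^{-1}I_mF)^{q-1}.
\end{equation}
We fix such a pair. Its decay is essentially known, see \cite{LL,Lu}; we include a proof that covers all our parameters. Put
$$
L_\tau(R)=\int_1^R\rho^{\,n-1-(n-m)(\tau-1)}\,d\rho .
$$

\begin{Lemma}\label{L2}
For $R\ge2$ one has $M_F(R)\asymp L_{p'}(R)$, $M_\Phi(R)\asymp L_q(R)$ and
$$
\int_{|x|>R}(F^p+\Phi^{q'})\,dx\le CR^{m-n}L_{p'}(R)L_q(R).
$$
\end{Lemma}

\proof
The functions
$$
\phi(R)=\sup_{\rho\ge R}\rho^{-n/p'}M_F(\rho),\qquad\psi(R)=\sup_{\rho\ge R}\rho^{-n/q}M_\Phi(\rho)
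$$
tend to zero at infinity, because $F\in L^p$ and $\Phi\in L^{q'}$. For $|x|\ge R$ we have $F(x)\le C\phi(R)|x|^{-n/p}$ and $\Phi(x)\le C\psi(R)|x|^{-n/q'}$. Then \eqref{radial} and \eqref{EL} give
\begin{equation}\label{boot}
\Phi(x)\le C\phi(R)^{q-1}|x|^{-n/q'},\qquad F(x)\le C\psi(R)^{p'-1}|x|^{-n/p}\qquad(|x|\ge R).
\end{equation}
Integrating, we get for any $\Lambda>1$
$$
\psi(\Lambda R)\le\Lambda^{-n/q}\psi(R)+C\phi(R)^{q-1},\qquad
\phi(\Lambda R)\le\Lambda^{-n/p'}\phi(R)+C\psi(R)^{p'-1}.
$$
For a fixed large $\Lambda$, the function $\Theta=\max\{\phi^q,\psi^{p'}\}$ therefore satisfies
$$
\Theta(\Lambda R)\le\tfrac14\Theta(R)+C\Theta(R)^{q/p}+C\Theta(R)^{p'/q'} .
$$
Both exponents exceed $1$, so $\Theta(\Lambda R)\le\frac12\Theta(R)$ for large $R$. Hence $\phi$ and $\psi$ decay like negative powers of $R$.

Let $\varepsilon_F$ be the supremum of all $\varepsilon$ with $\phi(R)=O(R^{-\varepsilon})$, and define $\varepsilon_\Phi$ in the same way from $\psi$. These numbers are positive and finite. By \eqref{boot}, $\Phi\notin L^1$ implies $\varepsilon_\Phi\ge(q-1)\varepsilon_F$, and $F\notin L^1$ implies $\varepsilon_F\ge(p'-1)\varepsilon_\Phi$. Since $(p'-1)(q-1)>1$, at least one of $F,\Phi$ is integrable.

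The statement is symmetric under $(F,p)\leftrightarrow(\Phi,q')$, so we may assume $\Phi\in L^1$. By \eqref{radial} and \eqref{EL},
$$
F(x)\asymp|x|^{-(n-m)(p'-1)},\qquad\Phi(x)\ge c|x|^{-(n-m)(q-1)}\qquad(|x|\ge1).
$$
Thus $M_F\asymp L_{p'}$ and $M_\Phi\asymp1\asymp L_q$. Since $(n-m)p'>n$, we have
$$
\int_{|x|>R}F^p+\int_{|y|>R}\frac{F(y)\,dy}{|y|^{n-m}}\le CR^{n-(n-m)p'}\le CR^{m-n}M_F(R).
$$
So \eqref{radial} gives $I_mF\le CR^{m-n}M_F(R)$ outside $B_R$. The same bound then holds for $\int_{|x|>R}\Phi^{q'}=K^{-1}\int_{|x|>R}\Phi\,I_mF$.
\QED

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

By \eqref{kernel} we have $|G_mf|\le I_m|f|$, so ${\cal S}^N_{m,p}\ge{\cal S}_{m,p}$ and ${\cal H}^N_{m,p}\ge{\cal H}_{m,p}$. For the converse we may assume $0\in\Omega$. The Navier constants do not change if $\Omega$ is replaced by $R\Omega$. For $0\le f\in C_0^\infty(\R^n)$, the functions $G_mf$ associated with $R\Omega$ converge pointwise to $I_mf$ as $R\to\infty$, by \eqref{kernel}. Fatou's lemma and the density of such $f$ among nonnegative $L^p$ functions give the opposite inequalities. This proves Theorem \ref{T1}.

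\medskip

We turn to \eqref{weak} and to the lower bound in Theorem \ref{T3}. By scaling and homogeneity we assume $|\Omega|=|B|$ and $u=G_mf$ with $\|f\|_p=1$. Put
$$
\delta={\cal D}[u]\in[0,1),\qquad t=|B|^{-1/p'}\|f\|_1\in(0,1].
$$
Choose $g\in L^{q'}(\Omega)$ with $\|g\|_{q'}=1$ and $\int gu=\|u\|_q$, and put $E=\|g\|_1$. We have $\|u\|_q=K(1-\delta)^{1/p}\ge K(1-\delta)$ and $\int g^*I_mf^*\le K$. Hence Lemma \ref{L1} gives
\begin{equation}\label{bilinear}
tE\le C\delta,\qquad\int_{\R^n}g^*I_mf^*\ge K(1-\delta).
\end{equation}
The functions $v=K^{-1}I_mg^*$ and $w=K^{-1}I_mf^*$ satisfy $\|v\|_{p'}\le1$ and $\|w\|_q\le1$. By Young's inequality and \eqref{bilinear},
$$
Y_1=\frac{(f^*)^p}p+\frac{v^{p'}}{p'}-f^*v,\qquad Y_2=\frac{w^q}q+\frac{(g^*)^{q'}}{q'}-g^*w
$$
are nonnegative and have integrals over $\R^n$ at most $\delta$. Outside $B$ we have $f^*=g^*=0$, $v\ge cE|x|^{m-n}$ and $w\ge ct|x|^{m-n}$. Integrating $Y_1$ and $Y_2$ there, we find
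\begin{equation}\label{tails}
E^{p'}\le C\delta,\qquad t^q\le C\delta .
\end{equation}
Next, at each point either $v\le\frac1{2p}(f^*)^{p-1}$, and then $Y_1\ge\frac1{2p}(f^*)^p$, or $f^*\le(2pv)^{p'-1}$. Since $v\le CE|x|^{m-n}$ by \eqref{radial}, we obtain
\begin{equation}\label{point}
f^*(x)\le CE^{p'-1}|x|^{-(n-m)(p'-1)}+CY_1(x)^{1/p}.
\end{equation}
The same alternative for $Y_2$ gives
\begin{equation}\label{point2}
w^{q-1}\le Cg^*+CY_2^{1/q'}.
\end{equation}
If $p<p_1$, then \eqref{tails} is already the required bound. Three cases remain.

\paragraph{1.} \underline{Case $p>p_0$.}

\medskip

Here $(n-m)(p'-1)=n/r_m$ and $1<r_m<p$. By \eqref{tails}, $E^{p'-1}\le C\delta^{1/p}$. So \eqref{point} yields
$$
\|f\|_{r_m,\infty}\le C\delta^{1/p}.
$$
This is \eqref{weak} for $s=m$, and it implies $t^p\le C\delta$. For $s<m$ we have $\frac1{r_s}=\frac1{r_m}-\frac{m-s}n$. Thus $I_{m-s}$ maps $L^{r_m,\infty}$ boundedly into $L^{r_s,\infty}$, by the Hardy--Littlewood--Sobolev inequality and real interpolation. As $|G_{m-s}f|\le I_{m-s}|f|$, \eqref{weak} follows.

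\paragraph{2.} \underline{Case $p_1<p\le p_0$.}

\medskip

Put $\rho=(t/2)^{p'/n}<1$. H\"older's inequality gives $\int_{B_\rho}f^*\le\frac12\|f\|_1$. We integrate \eqref{point} over $B\setminus B_\rho$ and use $E\le C\delta/t$ to get
$$
t\le C\Big(\frac\delta t\Big)^{p'-1}J+C\delta^{1/p},\qquad J=\int_\rho^1\tau^{\,n-1-(n-m)(p'-1)}\,d\tau .
$$
Therefore $\delta\ge c\,t^p\min\{1,J^{1-p}\}$. If $p=p_0$, then $J=\log\frac1\rho\le C\ell(t)$. If $p<p_0$, then $J\le C\rho^{\,n-(n-m)(p'-1)}$, that is, $J^{1-p}\ge c\,t^{(n-m)p'/n-p}$. In both situations $\delta\ge c\,\Psi(t)$.

\paragraph{3.} \underline{Case $p=p_1$.}

\medskip

Now $(n-m)(q-1)=n$. In view of \eqref{tails} we may assume that $t$ is small and that $\delta\le t^q\ell(t)$. Then $E\le Ct^{q-1}\ell(t)$ and $\delta^{1/p}=o(t)$ as $t\to0$. Fix $\varepsilon>0$ such that $(p'-1)(q-1-\varepsilon(n-m))>1$. By \eqref{point},
$$
\int_{|x|>t^\varepsilon}f^*\le C\big(t^{\,q-1-\varepsilon(n-m)}\ell(t)\big)^{p'-1}+C\delta^{1/p}=o(t).
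$$
So $M_{f^*}(t^\varepsilon)\ge ct$, and \eqref{radial} gives $w\ge ct|x|^{m-n}$ for $t^\varepsilon<|x|<1$. Integrating \eqref{point2} over this annulus, we arrive at
$$
c\,t^{q-1}\ell(t)\le CE+C\delta^{1/q'}\le C\,\frac\delta t+Ct^{q-1}\ell(t)^{1/q'}.
$$
For small $t$ the last term is absorbed by the left-hand side, and $\delta\ge c\,t^q\ell(t)$.

\bigskip

It remains to prove the sharpness statements. From here to the end of the section, constants may depend on $\Omega$. After a translation and a dilation, $\Omega$ contains a large ball about the origin. By \eqref{kernel} we may then assume, if $s<m$, that
\begin{equation}\label{half}
G_{m-s}(x,y)\ge\tfrac12\gamma_{m-s}|x-y|^{m-s-n}\qquad\text{for } x,y\in B .
\end{equation}
For $R\ge2$ put
$$
f_R=R^{n/p}F(Rx)\chi_B,\qquad g_R=R^{n/q'}\Phi(Rx)\chi_B,\qquad u_R=G_mf_R .
$$
Then $\|f_R\|_p\le1$, $\|g_R\|_{q'}\le1$, and $\|f_R\|_p\to1$. From \eqref{kernel} and \eqref{EL} we get
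$$
\|u_R\|_q\ge\int g_R\,I_mf_R-C\|f_R\|_1\|g_R\|_1
\ge K-K\int_{|x|>R}(F^p+\Phi^{q'})-CR^{m-n}M_F(R)M_\Phi(R).
$$
Hence, by Lemma \ref{L2},
$$
{\cal D}[u_R]\le C\delta_R,\quad\text{where}\ \ \delta_R=R^{m-n}L_{p'}(R)L_q(R),\qquad
t_R:=\|f_R\|_1\asymp R^{-n/p'}L_{p'}(R).
$$
The growth of $L_\tau$ changes at $\tau=\frac{2n-m}{n-m}$. This is the value of $p'$ at $p=p_0$ and the value of $q$ at $p=p_1$. Up to constants we obtain
$$
\begin{array}{c|ccccc}
 &p>p_0&p=p_0&p_1<p<p_0&p=p_1&p<p_1\\ \hline
\delta_R&R^{-np'/q}&R^{m-n}\log R&R^{m-n}&R^{m-n}\log R&R^{-nq/p'}\\
t_R&R^{-np'/(pq)}&R^{-n/p'}\log R&R^{-n/p'}&R^{-n/p'}&R^{-n/p'}
\end{array}
$$
Since $np/p'=n-m$ for $p=p_0$ and $nq/p'=n-m$ for $p=p_1$, each column gives $\delta_R\asymp\Psi(t_R)$ for large $R$. The ratio $t_R/\|f_R\|_p$ is continuous in $R$ and tends to zero, so $\delta_\Omega(t)\le C\Psi(t)$ for all small $t$. For the other values of $t$ we use $\delta_\Omega\le1$. This proves Theorem \ref{T3}.

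Let $p\le p_0$. Then $\Psi(t)=o(t^p)$ as $t\to0$, whereas $\|\Ns u_R\|_1\ge ct_R$ by \eqref{half}. This gives part $ii)$ of Theorem \ref{T2}.

Finally let $p>p_0$. By \eqref{radial} and \eqref{EL}, $F(x)\ge c|x|^{-n/r_m}$ for $|x|\ge1$. Also $R^{n/p-n/r_m}\asymp\delta_R^{1/p}$. Using \eqref{half} and \eqref{radial}, we find
$$
\Ns u_R(x)\ge c|x|^{m-s}f_R(x)\ge c\,\delta_R^{1/p}|x|^{-n/r_s}\qquad\text{for } \tfrac1R<|x|<1 .
$$
If $X$ is as in part $i)$, the functions $|x|^{-n/r_s}\chi_{B\setminus B_{1/R}}$ are therefore bounded in $X$. By the Fatou property, $|x|^{-n/r_s}\chi_B\in X$. Every element of $L^{r_s,\infty}(\Omega)$ is the sum of a bounded function and a function whose rearrangement is at most a multiple of $|x|^{-n/r_s}\chi_B$. Hence it belongs to $X$, and Theorem \ref{T2} follows.
\QED

\section{Proof of Theorem \ref{T4}}

In this section $t=\log\frac D{|x|}$ and $\kappa_0=\kappa(n/p)$. Fix a unit vector $e$. By \eqref{kappa}, $\kappa_0^{-1}\gamma_m|e-z|^{m-n}|z|^{-n/p}dz$ is a probability measure on $\R^n$. Let $\E$ be its expectation, and put $Y=\log|z|$, $\bar Y=\E Y$, $Z=Y-\bar Y$. Since $\E e^{\tau Y}=\kappa(\frac np-\tau)/\kappa_0$ for small $|\tau|$, the variable $Z$ has exponential tails and $\E Z^2=\sigma^2$. Define
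$$
T\eta(t)=\E\,\eta(t-Y),\qquad T^*\eta(t)=\E\,\eta(t+Y).
$$
A dilation, followed in the second formula by the inversion $z\mapsto z/|z|^2$, gives for $\eta\ge0$
\begin{equation}\label{conv}
I_m\big(|x|^{-\frac np}\eta(t)\big)=\kappa_0|x|^{m-\frac np}\,T\eta(t),\qquad
I_m\big(|x|^{-m-\frac n{p'}}\eta(t)\big)=\kappa_0|x|^{-\frac n{p'}}\,T^*\eta(t).
\end{equation}
Put $\pi_0=1$, $V_0=0$, $V_j=\sum_{i\le j}\pi_i^{-2}$, and define $t_*$ by $l_k(t_*)=1$. Differentiation shows that $l_{j+1}'=1/\pi_j$ and
\begin{equation}\label{ode}
(\pi_j^{1/2})''=-\tfrac14V_j\,\pi_j^{1/2}.
\end{equation}

\paragraph{1.} \underline{The inequality.}

\medskip

We use Schur's test. For $t\ge t_*$ let
$$
w=1+bV_k,\qquad\eta=e^\phi,\qquad\phi=\tfrac1p\log\pi_k-t^{-1/2},
$$
and for $t<t_*$ let $w=1$, $\eta=\eta(t_*)$. We claim that there is $t_0\ge t_*$ such that
\begin{equation}\label{schur}
T^*\big(w\,(T\eta)^{p-1}\big)(t)\le\eta(t)^{p-1}\qquad\text{for } t\ge t_0 .
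\end{equation}

As $t\to+\infty$ we have $\phi^{(j)}=O(t^{-j})$ for $j=1,2,3$. The event $|Z|>t/2$ has exponentially small probability, and $\eta$ is bounded below and grows at most polynomially. Taylor's formula on $|Z|\le t/2$ thus gives, for any fixed $\theta>0$,
\begin{equation}\label{taylor}
\E\,\eta^\theta(t\pm Z)=\eta^\theta(t)\Big(1+\frac{\sigma^2}2\big(\theta\phi''+\theta^2\phi'^2\big)+O(t^{-3})\Big).
\end{equation}
Put $\zeta(t)=\big(w\,(T\eta)^{p-1}\big)(t+\bar Y)$. By \eqref{taylor} with $\theta=1$, and since $w'=O(t^{-3})$,
$$
\zeta=\eta^{p-1}\big(1+\varrho+O(t^{-3})\big),\qquad\varrho=bV_k+\frac{(p-1)\sigma^2}2(\phi''+\phi'^2),
$$
where $\varrho=O(t^{-2})$ and $\varrho'=O(t^{-3})$. The left-hand side of \eqref{schur} is $\E\,\zeta(t+Z)$. By \eqref{taylor} with $\theta=p-1$, it equals
$$
\eta^{p-1}(t)\Big(1+bV_k+pb\,\big(2\phi''+p\phi'^2\big)+O(t^{-3})\Big).
$$
From \eqref{ode} and $(\log\pi_k)'=(1+o(1))/t$ we compute
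$$
2\phi''+p\phi'^2=-\frac{V_k}p-\Big(\frac12+o(1)\Big)t^{-5/2}.
$$
The terms with $V_k$ cancel, and \eqref{schur} follows.

Now let $h=|x|^{-n/p}\eta(t)$ and $U={\cal H}_{m,p}|x|^{-mp}w(t)$. By the choice of $D$, we have $t\ge t_0$ on $\Omega$. So \eqref{conv} and \eqref{schur} give $I_m\big(U(I_mh)^{p-1}\big)\le h^{p-1}$ on $\Omega$. If $u=G_mf$, H\"older's inequality yields
$$
|u|^p\le(I_m|f|)^p\le(I_mh)^{p-1}I_m(|f|^ph^{1-p}).
$$
Consequently
$$
\int_\Omega U|u|^p\le\int_\Omega|f|^ph^{1-p}\,I_m\big(U(I_mh)^{p-1}\big)\le\int_\Omega|f|^p,
$$
which is \eqref{hardy}.

\paragraph{2.} \underline{The best constant.}

\medskip

Suppose that \eqref{hardy} holds with some $b'>0$ in the $k$-th term. We now put $w=1+bV_{k-1}+b'\pi_k^{-2}$ for $t\ge t_*$ and $w=1$ otherwise, and we define $U$ from $w$ as before. After a dilation we may assume $B_2\subset\Omega$.

Fix $\vartheta=\vartheta_0^3$ with $0\le\vartheta_0\in C_0^\infty(0,\infty)$. For large $L$ let
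$$
\omega=(L\pi_{k-1})^{1/2}\,\vartheta(l_k/L)\ \ \text{for } t\ge t_*,\qquad\omega=0\ \ \text{for } t<t_*,
$$
and put $\eta=\omega^{2/p}$, $f=|x|^{-n/p}\eta(t)$. Below, constants may depend on $\vartheta,b',D$ but not on $L$, and $o(1)$ refers to $L\to\infty$. The support of $\omega$ is compact and moves to $+\infty$. On it we have $l_k\asymp L$, whence
\begin{equation}\label{bounds}
\omega^2\le C\pi_k,\qquad\omega'^2\le C\pi_kt^{-2},\qquad|(\omega^{2/3})'|^3\le C\pi_kt^{-3}.
\end{equation}
Note that $\pi_kt^{-3}$ is integrable at infinity. By \eqref{ode} and the substitution $\tau=l_k/L$,
\begin{equation}\label{ground}
\int\Big(\omega'^2-\frac14V_{k-1}\omega^2\Big)dt=\int_0^\infty\vartheta'^2d\tau,\qquad
\int\frac{\omega^2}{\pi_k^2}\,dt=\int_0^\infty\frac{\vartheta^2}{\tau^2}\,d\tau .
\end{equation}

We first replace $G_m$ by $I_m$. By \eqref{bounds}, $\|f\|_1=o(1)$. On $B$, \eqref{kernel} gives
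$$
(G_mf)^p\ge(I_mf)^p-C\|f\|_1(I_mf)^{p-1}.
$$
The integral $\int_BU(I_mf)^{p-1}$ is bounded, because $I_mf\le C|x|^{m-n/p}(1+|t|)^2$ by \eqref{conv} and $m+\frac n{p'}<n$. Outside $B$ we have $I_mf\le C\|f\|_1|x|^{m-n}$, so $\int_{|x|>1}U(I_mf)^p=o(1)$. Therefore the assumed inequality for $u=G_mf$ implies, in polar coordinates,
\begin{equation}\label{oneD}
\int_\R\omega^2dt\ge\int_\R w\,(T\eta)^pdt-o(1).
\end{equation}

For $\alpha,\beta\ge0$ put ${\cal B}(\alpha,\beta)=\frac{\alpha^2}{p'}+\frac{\beta^2}p-\alpha^{2/p'}\beta^{2/p}\ge0$. Homogeneity and a Taylor expansion at $\alpha=\beta$ show that
\begin{equation}\label{B}
{\cal B}(\alpha,\beta)\le\frac2{pp'}(\alpha-\beta)^2+C|\alpha^{2/3}-\beta^{2/3}|^3,\qquad{\cal B}(\alpha,\beta)\le C(\alpha-\beta)^2 .
\end{equation}
By convexity,
$$
(T\eta)^p(t+\bar Y)\ge p\,\eta(t)^{p-1}\E\,\eta(t-Z)-(p-1)\eta(t)^p=\E\big[\omega^2(t-Z)-p\,{\cal B}(\omega(t),\omega(t-Z))\big].
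$$
We multiply by $w(t+\bar Y)$ and integrate in $t$. Since $T^*w=w+O(t^{-3})$, the first term gives $\int\omega^2T^*w=\int w\,\omega^2+o(1)$.

In the second term we use $w(t+\bar Y)\le1+C(1+|t|)^{-2}$. We apply the first bound in \eqref{B} to the summand $1$ and the second bound to the other summand. We write the differences as integrals of derivatives, and note that $(1+|t|)^{-2}\le(1+|Z|)^2(1+|t-\theta Z|)^{-2}$ for $0\le\theta\le1$. By Jensen's inequality and \eqref{bounds}, the second term is in absolute value at most
$$
\frac{2\sigma^2}{p'}\int\omega'^2+C\int|(\omega^{2/3})'|^3+C\int\frac{\omega'^2}{t^2}=4b\int\omega'^2+o(1).
$$
Thus \eqref{oneD} gives $\int(w-1)\omega^2\le4b\int\omega'^2+o(1)$. By \eqref{ground} this means
$$
b'\int_0^\infty\frac{\vartheta^2}{\tau^2}\,d\tau\le4b\int_0^\infty\vartheta'^2d\tau .
$$
Take $\vartheta=\tau^{1/2}\xi(\varepsilon\log\tau)^3$ with $0\le\xi\in C_0^\infty(\R)$, $\xi\not\equiv0$. As $\varepsilon\to0$, the quotient $\int\vartheta'^2/\int\vartheta^2\tau^{-2}$ tends to $\frac14$. Hence $b'\le b$.
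\QED

\begin{Remark}[Other operators]
The proofs of \eqref{weak}, \eqref{hardy} and the lower bound in Theorem \ref{T3} use only the semigroup law, the symmetry of $P^\Omega_t$ and the bound $|P_t^\Omega(x,y)|\le P_t(x-y)$. These estimates therefore hold, with the same constants, for the spectral powers of $-\Delta+V$ under Dirichlet conditions, for any $0\le V\in L^1_{\rm loc}(\Omega)$.
\end{Remark}

\end{document}
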